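\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rep}{rep}
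\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\charac}{char}

\begin{document}
\title[Dense orbits and bricks]{Dense orbits in representation varieties and the second brick-Brauer--Thrall conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which finiteness properties of a finite-dimensional algebra follow from the existence of dense orbits in its representation varieties.
We prove the second brick-Brauer--Thrall conjecture and Demonet's conjecture on $g$-vector fans for all algebras with two simple modules, with explicit bounds.
For an arbitrary algebra, we prove a local form of Demonet's conjecture on every rational plane. It follows that an algebra with finitely many bricks in each dimension has a connected $\tau$-tilting graph and a maximal green sequence.

In the other direction, by attaching an arrow to a node we construct triangular algebras, of tame and of wild type, for which every irreducible component of every representation variety is an orbit closure. This settles in the negative the triangular case of a problem of Chindris, Kinser and Weyman.
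\end{abstract}

\maketitle

\section{Introduction}
\subsection{Context and motivation}
We work over an algebraically closed field $\kk$, of any characteristic unless stated otherwise. Let $A=\kk Q/I$ be a finite-dimensional algebra, with $I$ admissible, and let $n$ be the number of its simple modules.

If $A$ is representation finite, then each irreducible component of each representation variety $\rep_A(\bd)$ contains a dense orbit. Chindris, Kinser and Weyman \cite{CKW} call this the \emph{dense orbit property}, and ask how much of representation finiteness it retains. Kinser and L\H{o}rincz \cite{KL} describe the components of $\rep_A(\bd)$ in the presence of a node, and observe that splitting the node does not affect the dense orbit property. This recovers the theorem of \cite{BCHZ} that a radical square zero algebra with the property is representation finite. Beyond such classes the property is weaker, since \cite{CKW} contains a representation infinite example whose quiver has a loop. Two questions arise.

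The first is whether oriented cycles are to blame. An algebra is \emph{triangular} if its quiver has none, and it was left open in \cite{CKW} whether a triangular algebra with the dense orbit property is representation finite.

The second concerns \emph{bricks}, or Schur representations: the modules $B$ with $\End_A(B)=\kk$. The orbit of a brick has the largest possible dimension $\dim GL(\bd)-1$. So under the dense orbit property it is dense in a component, and there are only finitely many bricks in each dimension. The \emph{second brick-Brauer--Thrall conjecture} \cite{Mou,STV} asserts that any algebra with finitely many bricks in each dimension has finitely many bricks altogether. Its \emph{stable} form asks for the same conclusion when all moduli spaces $\cM(\bd)^{ss}_\theta$ of semistable representations are finite sets. \emph{Demonet's conjecture} \cite{Dem} asks for it when the $g$-vector fan $\Delta(A)$ in $\RR^n$ contains every integer vector.

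We answer the first question. We prove all three conjectures for $n=2$, as a case of a theorem about planes in $\RR^n$ which holds for every algebra. We do not prove the conjectures for $n\geq 3$; Remark \ref{rem:open} indicates where the argument stops.

\subsection{Statement of main results}
Write $P(i)$ for the indecomposable projective module at a vertex $i$, and $|\bd|=\sum_i\bd(i)$.

\begin{theorem}\label{thm:two}
Let $A$ have two simple modules. Put $m_1=\dim\Hom_A(P(2),P(1))$, $m_2=\dim\Hom_A(P(1),P(2))$ and $m=\max\{m_1,m_2\}$. Then exactly one of the following holds.
\begin{enumerate}
\item $A$ has at most $2^{m_1}+2^{m_2}$ bricks up to isomorphism.
\item There are a weight $\theta$ and a dimension vector $\bd$ with $|\bd|\leq 2^m\dim A$ such that $A$ has infinitely many non-isomorphic $\theta$-stable representations of dimension vector $\bd$.
\end{enumerate}
Moreover, (1) holds if and only if $\Delta(A)$ contains every integer vector.
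\end{theorem}

No assumption is made on the quiver, the relations, or the representation type. Stable representations are bricks, so this gives the three conjectures for $n=2$. For general $n$, let $|\Delta(A)|$ be the union of the cones of the fan. A \emph{rational plane} is a two-dimensional subspace of $\RR^n$ spanned by integer vectors.

\begin{theorem}\label{thm:plane}
Let $A$ be any finite-dimensional algebra and $L$ a rational plane.
\begin{enumerate}
\item The rational points of $L\setminus|\Delta(A)|$ are dense in $L\setminus|\Delta(A)|$.
\item Either finitely many cones of $\Delta(A)$ cover $L$, or $L$ contains an integer vector outside $|\Delta(A)|$. In the second case, some moduli space $\cM(\bd)^{ss}_\theta$ has positive dimension.
\end{enumerate}
\end{theorem}

An algebra with finitely many bricks has finitely many torsion classes, so any two comparable ones are joined by a finite chain of mutations. We obtain this prediction of the conjectures in every rank.

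\begin{theorem}\label{thm:mutation}
Suppose that all moduli spaces of semistable representations of $A$ are finite; for instance, that $A$ has the dense orbit property, or has finitely many bricks in each dimension. Then any two functorially finite torsion classes $\cT\supseteq\cT'$ are joined by a finite descending chain of mutations. In particular, the support $\tau$-tilting graph of $A$ is connected, and $A$ has a maximal green sequence.
\end{theorem}

Our last result answers the first question. Following Kinser and Lara \cite{KLa}, we say that $A$ has \emph{finite general representation type} if it has the dense orbit property and only finitely many indecomposable modules have an orbit which is dense in a component.

\begin{theorem}\label{thm:triangular}
There are a tame representation infinite algebra with six simple modules, and a wild algebra with seven, which are triangular and of finite general representation type. Each is defined by four zero relations of length two. If $\charac\kk=0$, all irreducible components of their representation varieties have rational singularities.
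\end{theorem}

These are instances of a general construction, Theorem \ref{thm:glue}. It behaves like node splitting on isomorphism classes, but not on irreducible components.

\subsection{Relation to existing literature}
We indicate the closest earlier results and the ideas we borrow.

\smallskip
\textit{Bricks:} The second brick-Brauer--Thrall conjecture is known for several classes of algebras, such as special biserial algebras \cite{STV}; see \cite{Pfe} for its variants and \cite{Asa} for related conjectures. Recently Mousavand and Paquette \cite{MP} proved it for every algebra whose fan omits an integer vector. This reduces it to Demonet's conjecture, which is the step addressed here. Proposition \ref{prop:stable} is a form of their theorem, and we claim no novelty for it. We include a proof because we need stability and a bound on the dimension.

\smallskip
\textit{Presentations and fans:} We use the theory of general presentations of Derksen and Fei \cite{DF}, and $\tau$-tilting theory \cite{AIR,DIJ}. Aoki, Higashitani, Iyama, Kase and Mizuno \cite{AHIKM} classified the complete $g$-vector fans in the plane. Theorem \ref{thm:two} adds that such a fan is complete once it contains the integer points. Passing to a non-split extension to lower the dimension of an Ext group is a classical device. What we add is that it bounds the depth of a Farey subdivision, provided each mediant is rigid.

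\smallskip
\textit{Dense orbits:} In \cite{CKW} the dense orbit property is shown to imply representation finiteness for connected algebras with a preprojective component and for string algebras, and to fail for non-distributive triangular algebras. The representation infinite examples of \cite{CKW,KLa} have loops. Our construction starts from the geometric description of node splitting in \cite{KL}, and the assertion about singularities is an application of the main theorem of that paper.

\section{Background}
\subsection{Representation varieties and stability}
Modules are finite-dimensional left modules, identified with representations of the quiver with relations. The variety $\rep_A(\bd)$ of representations with dimension vector $\bd$ carries the base change action of $GL(\bd)$, whose orbits are the isomorphism classes.

For $g\in\ZZ^n$ and a module $M$, we write $g(M)=\sum_i g_i\dim M_i$. A non-zero module $M$ is \emph{$\theta$-stable} if $\theta(M)=0$ and $\theta(N)<0$ for all submodules $0\neq N\subsetneq M$. The points of King's projective moduli space $\cM(\bd)^{ss}_\theta$ are the isomorphism classes of direct sums of $\theta$-stable modules with total dimension vector $\bd$ \cite{King}. Stable modules are bricks. Hence all moduli spaces are finite if there are finitely many bricks in each dimension.

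\subsection{Presentations}
A \emph{presentation} is a complex $X=(f_X\colon X^{-1}\to X^0)$ of projective modules. Isomorphisms and direct summands are taken in the homotopy category. We identify the class $[X]=[X^0]-[X^{-1}]$ with a vector in $\ZZ^n$, using the basis $[P(i)]$. Put
\[
E(X,Y)=\Hom(X,Y[1])=\frac{\Hom_A(X^{-1},Y^0)}{f_Y\Hom_A(X^{-1},Y^{-1})+\Hom_A(X^0,Y^0)f_X},
\]
and $e(X,Y)=\dim E(X,Y)$. We call $X$ \emph{rigid} if $E(X,X)=0$, and call a vector \emph{rigid} if it is the class of a rigid presentation.

For a module $M$, let
\[
X_M\colon \Hom_A(X^0,M)\longrightarrow \Hom_A(X^{-1},M)
\]
be composition with $f_X$. Its source and target differ in dimension by $[X](M)$. Let $\nu$ be the Nakayama functor, and put $M_X=\coker f_X$ and $N_X=\ker\nu f_X$. Since $\Hom_A(P,M)^*\cong\Hom_A(M,\nu P)$ for $P$ projective, we have
\begin{equation}\label{eq:kercoker}
\ker X_M\cong\Hom_A(M_X,M),\qquad (\coker X_M)^*\cong\Hom_A(M,N_X).
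\end{equation}
Also $E(X,Y)\cong\coker X_{M_Y}$. Thus $X$ is rigid if and only if $\Hom_A(M_X,N_X)=0$.

The following semicontinuity statement is standard; see \cite{DF}.

\begin{lemma}\label{lem:semicont}
Let $Y$ be rigid and $[Y']=[Y]$. Then $e(X,Y)\leq e(X,Y')$ and $e(Y,X)\leq e(Y',X)$ for every presentation $X$. If $Y'$ is also rigid, then $Y'\cong Y$.
\end{lemma}

\begin{proof}
After adding contractible summands, we may assume that $Y$ and $Y'$ have the same terms. The space $E(Y,Y)$ is the cokernel of the differential of the orbit map of $f_Y$ under $\Aut Y^{-1}\times\Aut Y^0$. So this orbit is open and dense in $\Hom_A(Y^{-1},Y^0)$. The functions $e(X,-)$ and $e(-,X)$ are upper semicontinuous and constant on orbits, so they are minimal on it. Finally, there is only one open orbit.
\end{proof}

For rigid vectors $x,y$ we may therefore define $e(x,y)$ using their rigid presentations. We put
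\[
d(x,y)=e(x,y)+e(y,x).
\]
Suppose that $w,x,y,z$ are rigid and $cy=ax+bz$, with integers $c>0$ and $a,b\geq0$. Comparing $Y^{\oplus c}$ with $X^{\oplus a}\oplus Z^{\oplus b}$ in the lemma gives
\begin{equation}\label{eq:subadd}
c\,e(w,y)\leq a\,e(w,x)+b\,e(w,z),\qquad c\,e(y,w)\leq a\,e(x,w)+b\,e(z,w).
\end{equation}

\subsection{The $g$-vector fan}\label{sec:fan}
For a rigid presentation $U$, let $C(U)\subset\RR^n$ be the cone spanned by the classes of its indecomposable summands. We say that $U$ is \emph{maximal} if it has $n$ non-isomorphic indecomposable summands. We disregard multiplicities of summands when comparing maximal rigid presentations. We use the following results of \cite{AIR} and \cite{DIJ}.

\begin{enumerate}
\item[(F1)] Every rigid presentation is a summand of a maximal one. The classes of the $n$ summands of a maximal one form a basis of $\ZZ^n$, and the cones $C(U)$ form a fan $\Delta(A)$. In particular, an integer vector lies in $|\Delta(A)|$ if and only if it is rigid.
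\item[(F2)] If $T$ is maximal rigid, then $\cT_T=\{M\mid T_M\text{ is surjective}\}$ and $\cF_T=\{M\mid T_M\text{ is injective}\}$ form a torsion pair. This gives a bijection onto the functorially finite torsion classes. We write $T\geq T'$ if $\cT_T\supseteq\cT_{T'}$; this is equivalent to $E(T,T')=0$.
\item[(F3)] A rigid presentation with $n-1$ non-isomorphic indecomposable summands has exactly two maximal completions $T>T'$. Passing between them is called \emph{mutation}.
\item[(F4)] The fan $\Delta(A)$ is finite if and only if $A$ has finitely many bricks. In that case $|\Delta(A)|=\RR^n$, and the number of bricks is the number of rays minus $n$.
\end{enumerate}
Maximal rigid presentations correspond to support $\tau$-tilting modules, and the \emph{support $\tau$-tilting graph} has the mutations as its edges. A \emph{maximal green sequence} is a finite descending chain of mutations from $A$ to $A[1]$.

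\section{Stable representations and mediants}
\subsection{Vectors which are not rigid}
We begin with the form of the theorem of Mousavand and Paquette \cite{MP} that we need.

\begin{proposition}\label{prop:stable}
Let $P,P'$ be projective, and suppose that $g=[P]-[P']$ is not rigid. Then there are a dimension vector $\bd$ with $|\bd|\leq\dim P$ and a weight $\theta$ for which there are infinitely many non-isomorphic $\theta$-stable modules of dimension vector $\bd$.
\end{proposition}

\begin{proof}
For each $\bd$, consider the weight $\theta_\bd=|\bd|\,g-(g\cdot\bd)\,(1,\dots,1)$. Let $\mathcal S$ be the set of isomorphism classes of modules $B$ with $\dim B\leq\dim P$ which are $\theta_\bd$-stable for $\bd=\underline{\dim}\,B$. Suppose that $\mathcal S$ is finite. We can then choose a presentation $X=(P'\to P)$ such that, for every $B\in\mathcal S$, the rank of $X_B$ is maximal among presentations with these terms.

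As $X$ is not rigid, there is a non-zero map $M_X\to N_X$. Choose one of minimal rank and let $B$ be its image, so that $\dim B\leq\dim P$. Let $0\neq B'\subsetneq B$ be a submodule. By minimality, $\Hom_A(M_X,B')=0$ and $\Hom_A(B/B',N_X)=0$. On the other hand, $\Hom_A(B',N_X)$ and $\Hom_A(M_X,B/B')$ are non-zero. By \eqref{eq:kercoker}, we get $g(B')<0<g(B/B')$. For $\bd=\underline{\dim}\,B$ this yields
\[
\theta_\bd(B')=\dim(B/B')\,g(B')-\dim(B')\,g(B/B')<0 .
\]
Hence $B\in\mathcal S$.

Maximality of the rank implies that
\begin{equation}\label{eq:tangent}
X'_B(\ker X_B)\subseteq\im X_B\qquad\text{for every presentation }X'=(P'\to P).
\end{equation}
Indeed, suppose that $v\in\ker X_B$ and $X'_Bv\notin\im X_B$. Choose $v_1,\dots,v_r$ mapping to a basis of $\im X_B$. The vectors $(X_B+tX'_B)v_i$ together with $X'_Bv$ are independent for $t=0$, hence for general $t$. So $X_B+tX'_B$ has rank greater than $r$ for general $t$, which is impossible.

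The surjection $v\colon P\to M_X\to B$ belongs to $\ker X_B$. Since $P'$ is projective, every map $P'\to B$ has the form $vf_{X'}=X'_Bv$ for some $X'$. Thus $X_B$ is surjective by \eqref{eq:tangent}, and $\Hom_A(B,N_X)=0$ by \eqref{eq:kercoker}. This contradicts $0\neq B\subseteq N_X$. So $\mathcal S$ is infinite, and infinitely many of its members share a dimension vector.
\end{proof}

\subsection{Mediants}
The main results on bricks rest on the following strict inequality.

\begin{lemma}\label{lem:mediant}
Suppose that $x$, $z$ and $y=x+z$ are rigid and $d(x,z)>0$. Then
\[
d(x,y)<d(x,z)\qquad\text{and}\qquad d(y,z)<d(x,z).
\]
\end{lemma}

\begin{proof}
Let $X,Z$ be rigid presentations of $x,z$. By symmetry we may assume that there is $0\neq\xi\in E(X,Z)$. Represent it by $h\colon X^{-1}\to Z^0$, and let $Y'$ be the presentation with differential $\left[\begin{smallmatrix}f_Z&h\\0&f_X\end{smallmatrix}\right]$. It has class $y$ and, up to sign, fits in a triangle
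\[
Z\longrightarrow Y'\longrightarrow X\xrightarrow{\ \xi\ }Z[1].
\]
Since $X$ is rigid, we obtain exact sequences
\[
\End(X)\to E(X,Z)\to E(X,Y')\to0,\qquad 0\to E(Y',X)\to E(Z,X).
\]
The identity of $X$ maps to $\xi\neq0$. Hence $e(X,Y')<e(X,Z)$ and $e(Y',X)\leq e(Z,X)$. Since $Z$ is rigid, we also obtain
\[
\End(Z)\to E(X,Z)\to E(Y',Z)\to0,\qquad 0\to E(Z,Y')\to E(Z,X).
\]
Hence $e(Y',Z)<e(X,Z)$ and $e(Z,Y')\leq e(Z,X)$. The presentation $Y'$ need not be rigid. However, by Lemma \ref{lem:semicont} the four inequalities remain true when $Y'$ is replaced by the rigid presentation of class $y$. Adding them in pairs proves the lemma.
\end{proof}

\begin{proposition}\label{prop:farey}
Let $x,z$ be linearly independent rigid vectors and $m=d(x,z)$. Suppose that $ax+bz$ is rigid for all positive integers $a,b$ with $a+b\leq2^m$. Then there are rigid vectors
\[
x=y_0,\ y_1,\ \dots,\ y_r=z,\qquad r\leq2^m,
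\]
which are non-negative integer combinations of $x,z$ with strictly increasing slopes, such that $d(y_{i-1},y_i)=0$ for all $i$. In particular, the cone spanned by $x$ and $z$ is covered by at most $2^m$ cones of $\Delta(A)$.
\end{proposition}

\begin{proof}
We use induction on $m$, taking $r=1$ if $m=0$. If $m>0$, then $y=x+z$ is rigid, and $d(x,y),d(y,z)\leq m-1$ by Lemma \ref{lem:mediant}. If $a+b\leq2^{m-1}$, then the coefficients of $ax+by=(a+b)x+bz$ have sum at most $2^m$. So the pair $(x,y)$ satisfies the hypothesis, and likewise $(y,z)$. We concatenate the two sequences given by induction.

For the last assertion, let $Y_i$ be the rigid presentation of class $y_i$. Then $Y_{i-1}\oplus Y_i$ is rigid, and its cone contains $y_{i-1}$ and $y_i$.
\end{proof}

\begin{example}
Let $A$ be given by an arrow $1\to2$ and a loop $t$ at vertex $1$, with $t^m=0$. For $x=[P(1)]$ and $z=-[P(2)]$ we have $d(x,z)=m$. The presentations $P(2)^{b}\to P(1)^{a}$ form a space of dimension $mab$, on which a group of dimension $ma^2+b^2$ acts. For $m=4$, the first mediant $x+z$ is rigid. At the next mediant $x+2z$ both dimensions equal $8$ and the scalars act trivially, so there is no dense orbit. The subdivision stops there, and Proposition \ref{prop:stable} produces a family of stable modules.
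\end{example}

\section{Main results on bricks}
\subsection{Rational planes}
We first treat arbitrary $n$.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
(1) Suppose that $0\neq\theta\in L$ has a neighborhood in $L$ whose rational points all lie in $|\Delta(A)|$. Choose independent rational vectors close to $\theta$ whose connecting segment contains $\theta$ and lies in this neighborhood. Rescale them to integer vectors $x,z$. Every integer vector in the cone they span lies in $|\Delta(A)|$, so is rigid by (F1). By Proposition \ref{prop:farey} the whole cone lies in $|\Delta(A)|$, and hence so does $\theta$. Therefore each neighborhood of a point of $L\setminus|\Delta(A)|$ contains a rational point of that set.

(2) Suppose that all integer vectors of $L$ are rigid, and let $x,z$ be two independent ones. Applying Proposition \ref{prop:farey} to the four pairs $(\pm x,\pm z)$ covers $L$ by finitely many cones. Otherwise, Proposition \ref{prop:stable} gives a moduli space with infinitely many points.
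\end{proof}

\begin{corollary}\label{cor:three}
Suppose that $A$ has three simple modules and that all its moduli spaces are finite. Then every vector outside $|\Delta(A)|$ has coordinates which are linearly independent over $\QQ$.
\end{corollary}

\begin{proof}
Any other vector of $\RR^3$ lies in a rational plane.
\end{proof}

\subsection{Algebras with two simple modules}
Here the whole space is a rational plane, and we only have to keep track of the bounds.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Two of the four quadrants are the cones $C(A)$ and $C(A[1])$. The other two are spanned by the pairs $([P(1)],-[P(2)])$ and $([P(2)],-[P(1)])$. By the definition of $E$, the values of $d$ on these pairs are $m_1$ and $m_2$.

Consider the vectors $a[P(i)]-b[P(j)]$ with $i\neq j$, $a,b>0$ and $a+b\leq2^{m_i}$. If one of them is not rigid, then (2) holds by Proposition \ref{prop:stable}, since $\dim P(i)^{a}\leq2^m\dim A$.

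Suppose that they are all rigid. By Proposition \ref{prop:farey}, the plane is covered by at most $2+2^{m_1}+2^{m_2}$ cones of $\Delta(A)$. So the fan is complete, and has at most this many maximal cones. A finite complete fan in the plane has as many rays as maximal cones, so (1) follows from (F4).

Statements (1) and (2) exclude each other, as stable modules are bricks. If every integer vector is rigid, we have just shown that (1) holds. The converse is part of (F4).
\end{proof}

\begin{corollary}
An algebra with two simple modules and the dense orbit property has only finitely many bricks.\qed
\end{corollary}

\subsection{Mutation}
We return to arbitrary $n$. The next lemma will show that the subdivision of Proposition \ref{prop:farey} does not run along a wall of the fan.

\begin{lemma}\label{lem:nowall}
Let $T\geq T'$ be maximal rigid, and let $x,z$ be independent integer vectors in the interiors of $C(T)$ and $C(T')$. Let $Y,Y'$ be presentations whose classes are independent and lie in the cone spanned by $x,z$. If $Y\oplus Y'$ is rigid, then it is maximal.
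\end{lemma}

\begin{proof}
The vector $x$ is the class of a presentation with the same indecomposable summands as $T$. Since $\cT_T\cap\cF_T=0$, it follows that $x(M)>0$ for $0\neq M\in\cT_T$, and $x(M)<0$ for $0\neq M\in\cF_T$. The same holds for $z$ and $T'$.

Suppose that $V=Y\oplus Y'$ is not maximal. By (F1) and (F3), its indecomposable summands all occur in each of two maximal rigid presentations $S>S'$. As $\cT_S\supsetneq\cT_{S'}$, there is a non-zero module $B\in\cT_S\cap\cF_{S'}$. Then $Y_B$ and $Y'_B$ are bijective, so $[Y](B)=[Y'](B)=0$, and therefore $x(B)=0$.

Thus $B\notin\cT_T$, and $B$ has a non-zero quotient $B'\in\cF_T\subseteq\cF_{T'}$. Both $x(B')$ and $z(B')$ are negative, so $[Y](B')<0$. But $Y_{B'}$ is surjective, because $Y_B$ is surjective and $B'$ is a quotient of $B$. This gives $[Y](B')\geq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mutation}]
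By Proposition \ref{prop:stable}, every integer vector is rigid. Let $T\geq T'$ be maximal rigid, and let $U$ be the sum of their common indecomposable summands. We use induction on the codimension $c$ of $C(U)$. There is nothing to prove if $c=0$, and the case $c=1$ is (F3).

Let $c\geq2$. Choose integer vectors $x,z$ in the interiors of $C(T),C(T')$ whose images in $\RR^n/\RR C(U)$ are linearly independent. Take $y_0,\dots,y_r$ as in Proposition \ref{prop:farey}, with rigid presentations $Y_0,\dots,Y_r$. By Lemma \ref{lem:nowall}, each
\[
T_i=Y_{i-1}\oplus Y_i\qquad(1\leq i\leq r)
\]
is maximal rigid. The summands of $Y_0$ are those of $T$, so $T_1=T$. Similarly $T_r=T'$.

We have $e(x,z)=0$ by (F2), so $e(y_i,z)=0$ for all $i$ by \eqref{eq:subadd}. For $i\leq j$, a positive multiple of $y_j$ is a non-negative integer combination of $y_i$ and $z$. So \eqref{eq:subadd} gives $e(y_i,y_j)=0$. Hence $E(T_i,T_{i+1})=0$, and
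\[
T=T_1\geq T_2\geq\dots\geq T_r=T'.
\]

Put $u=[U]$. As $d(u,x)=d(u,z)=0$, we have $d(u,y_i)=0$ for all $i$, again by \eqref{eq:subadd}. So $U\oplus T_i$ is rigid, and the summands of $U$ occur in $T_i$ by maximality. Thus $T_i$ and $T_{i+1}$ share the summands of $U\oplus Y_i$. By the choice of $x$ and $z$, the vector $y_i$ is not in $\RR C(U)$. The induction hypothesis therefore applies to each pair $T_i\geq T_{i+1}$, and we concatenate the resulting chains.

Finally, $A\geq T\geq A[1]$ for all maximal rigid $T$, which gives the last two assertions.
\end{proof}

\begin{remark}\label{rem:open}
For $n\geq3$ one can subdivide a simplicial cone by replacing a generator $x$ with $x+z$. Lemma \ref{lem:mediant} controls the edge from $x+z$ to $z$. For another generator $w$, we only have the bound $d(x+z,w)\leq d(x,w)+d(z,w)$, so the sum of $d$ over the edges need not decrease. Already for $n=3$, we cannot exclude that cones accumulate at a vector of the kind allowed by Corollary \ref{cor:three}.
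\end{remark}

\section{Triangular algebras with the dense orbit property}
\subsection{Attaching an arrow to a node}
Let $C$ be a finite-dimensional algebra, given by a quiver with relations which has a source $a$ and a different sink $b$. Let $\widetilde C$ be obtained by adding two vertices $s_a,s_b$ and two arrows
\[
\sigma_a\colon s_a\to a,\qquad \sigma_b\colon s_b\to b,
\]
with no new relations. Let $C_a$ and $C_b$ be obtained by adding only the first, respectively only the second, vertex and arrow.

Next, let $\Lambda$ be obtained from $C$ by identifying $a$ and $b$ to a single vertex $x$, and setting all paths of length two through $x$ equal to zero. Thus $x$ is a \emph{node} of $\Lambda$, and splitting it returns $C$. Finally, let $A$ be obtained from $\Lambda$ by adding a vertex $s$ and an arrow $\sigma\colon s\to x$, with no new relations. If the quiver of $C$ has no oriented cycles and no path from $a$ to $b$, then $A$ is triangular.

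A $\widetilde C$-module $N$ gives an $A$-module $F(N)$ with
\[
F(N)_x=N_b\oplus N_a,\qquad F(N)_s=N_{s_b}\oplus N_{s_a},\qquad F(N)_\sigma=N_{\sigma_b}\oplus N_{\sigma_a}.
\]
The other arrows ending at $x$ map into $N_b$, and the arrows starting at $x$ vanish on $N_b$. The functor $F$ is restriction of scalars along an algebra homomorphism $A\to\widetilde C$.

\begin{theorem}\label{thm:glue}
With the notation above, the following hold.
\begin{enumerate}
\item $F$ induces a bijection from the isomorphism classes of indecomposable $\widetilde C$-modules, other than the three supported on $\{s_a,a\}$, to those of indecomposable $A$-modules.
\item If $C_a$ and $C_b$ have the dense orbit property, then so does $A$. If they are representation finite, then $A$ has finite general representation type.
\item If $C$ has no relations and $\charac\kk=0$, then every irreducible component of every $\rep_A(\bd)$ has rational singularities.
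\end{enumerate}
\end{theorem}

So the representation type of $A$ is governed by $\widetilde C$, while a general representation involves only one of the two added arrows in an essential way.

\begin{proof}
(1) For an $A$-module $M$, let $K\subseteq M_x$ be the intersection of the kernels of the arrows starting at $x$. It contains the images of all arrows ending at $x$ other than $\sigma$. Define a $\widetilde C$-module $G(M)$ by
\[
G(M)_b=K,\quad G(M)_a=M_x/K,\quad G(M)_{s_b}=M_\sigma^{-1}(K),\quad G(M)_{s_a}=M_s/M_\sigma^{-1}(K),
\]
with the same spaces elsewhere and the induced maps. Then $G$ is an additive functor. A complement of $M_\sigma^{-1}(K)$ in $M_s$ maps isomorphically onto a subspace of $M_x$ meeting $K$ trivially. Extending this subspace to a complement of $K$ shows that $FG(M)\cong M$.

Call a $\widetilde C$-module $N$ \emph{reduced} if $N_{\sigma_a}$ is injective and the arrows starting at $a$ have zero common kernel. Each $G(M)$ is reduced, and $GF(N)\cong N$ for reduced $N$. A direct sum is reduced exactly when its summands are. Hence $F$ and $G$ give inverse bijections between indecomposable reduced modules and indecomposable $A$-modules.

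If $N_{\sigma_a}$ is not injective, its kernel is a direct summand of $N$ supported at $s_a$. Suppose that it is injective, and let $K_a\subseteq N_a$ be the common kernel of the arrows starting at $a$. Choose a complement $L$ of $K_a$ such that $\im N_{\sigma_a}$ is the sum of its intersections with $K_a$ and $L$. Since $\sigma_a$ is the only arrow ending at $a$, the submodule $N_{\sigma_a}^{-1}(K_a)\to K_a$ is a direct summand of $N$. So the indecomposables which are not reduced are the three supported on $\{s_a,a\}$.

\smallskip
(2) Fix $\bd$, and put $V=\kk^{\bd(x)}$ and $W=\kk^{\bd(s)}$. For $0\leq r\leq\bd(x)$, fix a decomposition $V=V_b\oplus V_a$ with $\dim V_b=r$, and let $\be$ be the resulting dimension vector of $C$. As in \cite{KL}, we regard $\rep_C(\be)$ as a closed subvariety of the representation variety of $\Lambda$. By (1), every $\Lambda$-module is isomorphic to a point of one of these subvarieties. Thus $\rep_A(\bd)$ is the union of the finitely many irreducible sets
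\begin{equation}\label{eq:pieces}
GL(\bd)\cdot Y,\qquad Y=Z\times\Hom(W,V),
\end{equation}
where $r$ varies and $Z$ is an irreducible component of $\rep_C(\be)$. Each component of $\rep_A(\bd)$ is the closure of one of them. It suffices to show that some orbit meets $Y$ in a dense subset.

The unipotent group $R=1+\Hom(V_a,V_b)\subseteq GL(V)$ fixes $Z$ pointwise. Write an element of $\Hom(W,V)$ as $(\phi_b,\phi_a)$. Then $1+u\in R$ sends it to $(\phi_b+u\phi_a,\phi_a)$. We distinguish two cases.

Suppose first that $\dim W\leq\dim V_a$. The product $Z\times\Hom(W,V_a)$ is a component of a representation variety of $C_a$. So it has an open orbit $O$ under $GL(\be)\times GL(W)$, and $\phi_a$ is injective on $O$. When $\phi_a$ is injective, $R$ acts transitively on the possible $\phi_b$. Hence the preimage of $O$ in $Y$, which is open and dense, lies in a single $GL(\bd)$-orbit.

Suppose now that $\dim W\geq\dim V_a$, and write $W=W'\oplus V_a$. Let $Y'\subseteq Y$ consist of the points whose second coordinate is $\psi\oplus\mathrm{id}_{V_a}$, with $\psi\in\Hom(W',V_b)$. Then $Y'\cong Z\times\Hom(W',V_b)$ is a component of a representation variety of $C_b$. It has a dense orbit $O$ under $GL(\be)\times GL(W')$. This group acts on $Y'$ through $GL(\bd)$, with $GL(V_a)$ acting on both copies of $V_a$. The action map
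\[
R\times GL(W)\times Y'\longrightarrow Y
\]
is dominant. Indeed, if $\phi_a$ is surjective, we can use $GL(W)$ to make it the projection onto $V_a$, and then use $R$ to make $\phi_b$ vanish on $V_a$. So the image of $R\times GL(W)\times O$ is dense in $Y$, and it lies in a single $GL(\bd)$-orbit.

This proves the dense orbit property. In the first case, the module with dense orbit is $F(N)$ for a $C_a$-module $N$, extended by zero. In the second, it is $F(J(N))$ for a $C_b$-module $N$, where $J$ is the additive functor placing the identity map on $\sigma_a$. If $C_a$ and $C_b$ are representation finite, only finitely many indecomposables occur as summands of such modules.

\smallskip
(3) Here $Z=\rep_C(\be)$ is an affine space, and the set \eqref{eq:pieces} equals $(GL(V)\cdot Z)\times\Hom(W,V)$. Theorem 4.1 of \cite{KL} states, in characteristic zero, that for an irreducible closed $GL(\be)$-stable subvariety $Z\subseteq\rep_C(\be)$, the closed subvariety $GL(V)\cdot Z$ has rational singularities if and only if $Z$ does. The assertion follows.
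\end{proof}

\subsection{The examples}
It remains to choose $C$ so that $C_a$ and $C_b$ are of Dynkin type while $\widetilde C$ is not.

\begin{proof}[Proof of Theorem \ref{thm:triangular}]
Let $C$ be the path algebra of $1\leftarrow a\to2\leftarrow3\to b\leftarrow4$. The quivers of $\widetilde C$ and $A$ are
\[
\begin{tikzcd}[column sep=small]
 & s_a\ar[d] & & & s_b\ar[d] & \\
1 & a\ar[l]\ar[r] & 2 & 3\ar[l]\ar[r] & b & 4\ar[l]
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
4\ar[dr] & s\ar[d,"\sigma"] & 3\ar[dl]\ar[d] \\
1 & x\ar[l]\ar[r] & 2
\end{tikzcd}
\]
and the relations of $A$ are the four paths $i\to x\to j$ with $i\in\{3,4\}$ and $j\in\{1,2\}$. The algebra $A$ is triangular. Both $C_a$ and $C_b$ are of type $\bbD_7$, so they are representation finite by Gabriel's theorem. By Theorem \ref{thm:glue}, $A$ has finite general representation type, and its components have rational singularities in characteristic zero.

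The algebra $\widetilde C$ is of type $\widetilde{\bbD}_7$, so it is tame and representation infinite. By Theorem \ref{thm:glue}(1), $A$ is representation infinite. As a restriction of scalars, $F$ preserves total dimension and takes one-parameter families to one-parameter families. Since it reaches every indecomposable, $A$ is tame.

For the second algebra, add a vertex $0$ and an arrow $0\to1$ to $C$. This adds the same arrow to $A$, and no relations. Now $C_a$ is of type $\bbE_8$ and $C_b$ is of type $\bbD_8$, so Theorem \ref{thm:glue} applies again. The quiver of $\widetilde C$ is connected and properly contains $\widetilde{\bbD}_7$, so $\widetilde C$ is wild. Choose a representation embedding of the finite-dimensional $\kk\langle t_1,t_2\rangle$-modules into the $\widetilde C$-modules. After precomposing with a self-embedding which increases dimensions, we may assume that every non-zero module in its image has dimension at least three. It then avoids the three exceptions in Theorem \ref{thm:glue}(1). Its composite with $F$ is a representation embedding, so $A$ is wild.
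\end{proof}

\begin{remark}
Both algebras have finitely many bricks, since the orbit of a brick is dense in a component. Their families of indecomposables are therefore not detected by any moduli space of semistable representations: they lie in the boundaries of the dense orbits. This is where the construction differs from node splitting, under which the dense orbit property passes in both directions.
\end{remark}

\end{document}
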